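\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\m}{\mathfrak m}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[The Milnor fiber for braid groups and a Clifford algebra]
{The homology of the Milnor fiber for braid groups through a Clifford algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Callegaro's theorem on the homology of the braid
groups with coefficients in the Laurent polynomials over $\Z$, $\Z_p$ and
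$\Q$, the standard generators acting as $-q$. This is the homology of the
Milnor fiber of the discriminant.

We show that the standard complex is homotopy equivalent, by a multiplicative
map, to a Clifford algebra which is a direct sum of Koszul complexes on
cyclotomic polynomials. The theorem is read off from this decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Br(n)$ be the braid group on $n$ strands, that is, the Artin group of
type $\mathrm A_{n-1}$, with standard generators $\sigma_1,\dots,\sigma_{n-1}$.
Its homology with trivial coefficients is known from the work of Arnol'd
\cite{ar}, Fuks \cite{fuks}, Cohen \cite{coh} and
Va{\u\i}n{\v s}te{\u\i}n \cite{vain}. A recent algebraic account is given in
\cite{wein}.

Let every $\sigma_i$ act on $\Lambda=\Z[q^{\pm1}]$ as $-q$. For $n\geq2$ the
Milnor fiber of the discriminant is a classifying space for the commutator
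subgroup of $\Br(n)$, so by Shapiro's lemma its integral homology is
$H_*(\Br(n);\Lambda)$. The rational computation is due to Frenkel'
\cite{fren}, Markaryan \cite{mar} and De Concini, Procesi and Salvetti
\cite{dps}; Paolini and Salvetti \cite{ps} recover it by discrete Morse
theory. The stable homology over a field was found by Cohen and Pakianathan
\cite{cp}. The case where $q$ is a scalar in a field is also discussed in
\cite[Section 4.5]{etw}.

The complete answer, over $\Q$, $\Z_p$ and $\Z$, is the main theorem of
Callegaro \cite{cal}, and his is the only proof of it that we know. He first
computes with coefficients in $K[q]/(\ph_m)$, where $K$ is a field and $\ph_m$
a cyclotomic polynomial. He passes to $K[q^{\pm1}]$ by localizing and
determining the connecting maps for multiplication by $\ph_m$. He then
computes the mod $p$ Bockstein on each family of generators, and excludes
$p^2$--torsion by a combinatorial study of the resulting complex.

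In this paper we work over $\Lambda$ from the start, and no connecting map has
to be evaluated. We prove (Theorem \ref{t:model}) that the homology of all the
braid groups is computed by an algebra with odd generators $x_1,x_2,\dots$,
central generators $y_2,y_3,\dots$ and boundary
\[
\de x_1=0,\qquad \de x_n=\ph_ny_n,\qquad \de y_n=0 .
\]
By construction this algebra is a direct summand of the standard complex, so
the proof only requires counting dimensions over finite fields. The homology
modules then follow in a few lines, and the same algebra gives the products.
Callegaro's theorem is Theorem \ref{t:main} below. Its printed statement needs
two small adjustments, one in the integral splitting and one in the products
modulo $2$; Remark \ref{r:adjust} shows that both are forced.

Several ingredients come from earlier work. As in \cite{cal}, we start from
Markaryan's description of the standard complex, and we use the decomposition
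of the $q$--divided polynomials over a field found in \cite{mar,cal}. We
reprove that decomposition in the language of carries of Nagpal and Snowden
\cite{ns}. The Clifford relations are modeled on the cohomology of complete
intersections, after Tate \cite{tate} and Sj\"odin \cite{sj}. The idea of
comparing a complex with a tensor product of elementary complexes, one prime at
a time, goes back to Cartan \cite{car}.

\section{Notation and definitions}

We write $\Z_p=\Z/p\Z$, and $\phi$ for Euler's function. Put
$[n]=1+q+\dots+q^{n-1}$, $[n]!=[1]\cdots[n]$ and
$\qb{i+j}{i}=[i+j]!/([i]!\,[j]!)$. The algebra $\Gamma$ of \emph{$q$--divided
polynomials} has $\Lambda$--basis $t_0=1,t_1,t_2,\dots$, with $\deg t_i=i$ and
$t_it_j=\qb{i+j}{i}t_{i+j}$.

Our complexes have two gradings, the degree (the number of strands) and the
dimension. Boundaries preserve the degree, lower the dimension by one, and
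satisfy
\begin{equation}\label{e:leibniz}
\de(uv)=(\de u)v+(-1)^{\deg u-\dim u}\,u\,\de v .
\end{equation}
The graded dual of the normalized bar complex of $\Gamma$ is the free
associative algebra
\[
C=\Lambda\langle e_1,e_2,\dots\rangle,\qquad \deg e_n=n,\quad \dim e_n=n-1,
\qquad \de e_n=\sum_{0<i<n}\qb{n}{i}e_ie_{n-i}.
\]
Our only topological input is the following standard fact.

\begin{teo}[Markaryan \cite{mar}; see also Salvetti \cite{salv}]\label{t:mar}
Let $R$ be a commutative $\Lambda$--algebra on which every $\sigma_i$ acts as
$-q$. The degree $n$ part of $C\otimes_\Lambda R$ is isomorphic, naturally in
$R$, to the cellular chain complex of a classifying space for $\Br(n)$ with
local coefficients $R$. Hence
\[
H_*(\Br(*);R):=\bigoplus_{n,l}H_l(\Br(n);R)\simeq H(C\otimes R)
=\Ext_{\Gamma\otimes R}(R,R).
\]
\end{teo}

As in \cite{cal}, we give $H_*(\Br(*);R)$ the product coming from $C$. Up to a
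sign depending only on the bidegrees, it is the product induced by
juxtaposition of braids.

\section{Cyclotomic polynomials and some lemmas}

Let $p$ be a prime. A \emph{$p$--tower} is a set
$\{m,mp,mp^2,\dots\}\setminus\{1\}$ with $p\nmid m$. For each $p$, the
$p$--towers partition the integers $n\geq2$. The identity
$\ph_{mp^i}(q)=\ph_m(q^{p^i})/\ph_m(q^{p^{i-1}})$, valid for $i\geq1$, gives
\begin{equation}\label{e:frob}
\ph_{mp^i}\equiv\ph_m^{\phi(p^i)}\pmod p .
\end{equation}
The next lemma is classical; a proof is included in the Appendix.

\begin{lem}\label{l:cyc}
{\rm(a)} Let $\m$ be a maximal ideal of $\Lambda$. Then $\m$ contains a prime
$p$, and the set $\{n\geq2:\ph_n\in\m\}$ is a $p$--tower.

{\rm(b)} If $a<b$ lie in one $p$--tower, then $\ph_b$ is a unit times $p$ in
$\Lambda/(\ph_a)$.

{\rm(c)} If $a<b$ lie in one $p$--tower, then $\ph_a^2$ divides $\ph_b$ modulo
$p$, unless $p=2$, $a$ is odd and $b=2a$. In that case $\ph_b\equiv\ph_a$
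modulo $2$.
\end{lem}

For a maximal ideal $\m$, let $b_1<b_2<\cdots$ be the tower in (a) and put
$b_0=1$. Each $b_s$ divides $b_{s+1}$, so every $n\geq0$ has a unique expansion
$n=\sum n_sb_s$ with digits $0\leq n_s<b_{s+1}/b_s$.

\begin{lem}\label{l:carry}
{\rm(a)} For $\kappa=\Lambda/\m$ we have
$\Gamma\otimes\kappa\simeq\bigotimes_{s\geq0}\kappa[u_s]/(u_s^{b_{s+1}/b_s})$,
with $\deg u_s=b_s$.

{\rm(b)} For $n\geq2$, the coefficients $\qb ni$ with $0<i<n$ generate the
ideal $(\ph_n)$ of $\Lambda$.
\end{lem}

\begin{proof}
Since $[n]!=\prod_{d\geq2}\ph_d^{\lfloor n/d\rfloor}$, we have
\begin{equation}\label{e:carry}
\qb{i+j}{i}=\prod_{d\geq2\,:\ (i\bmod d)+(j\bmod d)\geq d}\ph_d .
\end{equation}

(a) By \eqref{e:carry}, $t_it_j\neq0$ over $\kappa$ exactly when the expansions
of $i$ and $j$ add without carries. Thus $t_{b_s}^{b_{s+1}/b_s}=0$, while
$\prod t_{b_s}^{n_s}$ is a nonzero multiple of $t_n$. So $u_s\mapsto t_{b_s}$
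is an isomorphism.

(b) By \eqref{e:carry}, $\ph_n$ divides all these coefficients. We must show
that no maximal ideal $\m$ contains all the quotients. Let $i$ be the largest
of $b_0,b_1,\dots$ that is a proper divisor of $n$, and suppose that
$\ph_{b_s}$ occurs in the product \eqref{e:carry} for $\qb ni$. Then $b_s>i$
and $(n\bmod b_s)<i$. As $i$ divides $n$ and $b_s$, this forces $b_s\mid n$,
and so $b_s=n$. Therefore $\qb ni/\ph_n\notin\m$.
\end{proof}

\section{Computations}

By Lemma \ref{l:carry}(b) we can choose $c_{ij}\in\Lambda$, for
$1\leq i\leq j$, such that
\begin{equation}\label{e:bezout}
\sum_{i+j=n,\ i\leq j}c_{ij}\qb ni=\ph_n\qquad(n\geq2).
\end{equation}
Note that $c_{11}=1$. Let $D$ be the algebra generated over the central
polynomial ring $\Lambda[y_2,y_3,\dots]$ by $x_1,x_2,\dots$, with relations
\begin{equation}\label{e:cliff}
x_i^2=c_{ii}\,y_{2i},\qquad x_ix_j+x_jx_i=c_{ij}\,y_{i+j}\quad(i<j).
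\end{equation}
It is bigraded by $\deg x_n=\deg y_n=n$, $\dim x_n=n-1$ and $\dim y_n=n-2$.

This is the Clifford algebra of a quadratic form on a free module. Such an
algebra is free over its base ring on the increasing products of basis vectors
\cite[\S9, no.~3]{bou}. So $D$ has a $\Lambda$--basis consisting of the
\emph{monomials}
\begin{equation}\label{e:mono}
x_1^{\epsilon_1}\,(x_2^{\epsilon_2}y_2^{k_2})\,(x_3^{\epsilon_3}y_3^{k_3})\cdots,
\qquad \epsilon_n\in\{0,1\},\quad k_n\geq0,
\end{equation}
with almost all exponents zero. Define a boundary on $D$ by
\eqref{e:leibniz} and
\[
\de x_1=0,\qquad \de x_n=\ph_ny_n,\qquad\de y_n=0\qquad(n\geq2).
\]
It is well defined: the $\de x_i$ are central, so $\de$ kills both sides of
each relation \eqref{e:cliff}.

\begin{teo}\label{t:model}
The algebra map $\pi\colon C\to D$ given by $e_n\mapsto x_n$ is a chain
homotopy equivalence. Hence $H_*(\Br(*);R)\simeq H(D\otimes R)$ as bigraded
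algebras, naturally in the commutative $\Lambda$--algebra $R$.
\end{teo}

\begin{proof}
By \eqref{e:cliff} and \eqref{e:bezout} we have
$\pi(\de e_n)=\sum_i\qb ni x_ix_{n-i}=\ph_ny_n$ for $n\geq2$, so $\pi$ is a
chain map. Put $f_n=(\de e_n)/\ph_n\in C$. Since $C$ and $D$ are free over
$\Lambda$, we have $\de f_n=0$ and $\pi(f_n)=y_n$. Replacing $x_n$ by $e_n$ and
$y_n$ by $f_n$ in \eqref{e:mono} defines a linear section of $\pi$. It is a
chain map, because the boundary of \eqref{e:mono} is computed without
reordering any factors. Thus $C\simeq D\oplus N$ as complexes, where
$N=\ker\pi$.

Let $\kappa=\Lambda/\m$ be a residue field, with its sequence $b_0,b_1,\dots$.
We compare the Hilbert series of $H(D\otimes\kappa)$ and $H(C\otimes\kappa)$
with respect to the degree.

As a complex, $D$ is the tensor product of $\Lambda\oplus\Lambda x_1$ and of
the complexes $D_n$, $n\geq2$, spanned by the $x_n^\epsilon y_n^k$. The
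homology of $D_n\otimes\kappa$ is $\kappa$ if $\ph_n\notin\m$, and is all of
$D_n\otimes\kappa$ otherwise. So the series of $H(D\otimes\kappa)$ is
\[
(1+\tau)\prod_{s\geq1}\frac{1+\tau^{b_s}}{1-\tau^{b_s}} .
\]
Over $\kappa[u]/(u^r)$, with $\deg u=b$, the minimal resolution of $\kappa$ has
maps $u,u^{r-1},u,\dots$ and generators in degrees $0,b,rb,rb+b,2rb,\dots$. By
Lemma \ref{l:carry}(a), a tensor product of such resolutions is a minimal
resolution of $\kappa$ over $\Gamma\otimes\kappa$. So the series of
$H(C\otimes\kappa)=\Ext_{\Gamma\otimes\kappa}(\kappa,\kappa)$ is
\[
\prod_{s\geq0}\frac{1+\tau^{b_s}}{1-\tau^{b_{s+1}}} .
\]
The two series are equal, so $H(N\otimes\kappa)=0$.

In each degree, $N$ is a bounded complex of finitely generated projective
modules. Its lowest nonzero homology module $H_l$ would satisfy
$H_l\otimes\kappa=H_l(N\otimes\kappa)=0$ for every $\kappa$, contradicting
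Nakayama's lemma. Hence $N$ is acyclic, and therefore contractible.
\end{proof}

The homology of $D$ is easy to compute. The \emph{type} of the monomial
\eqref{e:mono} is the sequence $\alpha=(\epsilon_n+k_n)_{n\geq2}$, and its
\emph{support} is $I=\{n\geq2:\alpha_n>0\}$. The boundary preserves types, so
\begin{equation}\label{e:split}
D=\bigoplus_\alpha\,(K_\alpha\oplus x_1K_\alpha),\qquad
K_\alpha=\bigotimes_{n\in I}\Bigl(\Lambda\,x_ny_n^{\alpha_n-1}
\xrightarrow{\ \ph_n\ }\Lambda\,y_n^{\alpha_n}\Bigr).
\end{equation}
Thus $K_\alpha$ is the Koszul complex on the $\ph_n$, $n\in I$. Its $j$-th term
is spanned by the monomials with $j$ factors $x_n$. It lies in degree
$\sum n\alpha_n$ and dimension $j+\sum(n-2)\alpha_n$. Recall that a Koszul
complex on generators of the unit ideal is acyclic.

\begin{prop}\label{p:int}
The Koszul homology of $K_\alpha$ is as follows.

{\rm(a)} If $I=\emptyset$ it is $\Lambda$, and if $I=\{n\}$ it is
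$\Lambda/(\ph_n)$, in both cases concentrated in $j=0$.

{\rm(b)} If $|I|\geq2$ and $I$ lies in a $p$--tower, then $H_j(K_\alpha)$ is a
sum of $\binom{|I|-2}{j}$ copies of $\Lambda/(p,\ph_a)$, where $a=\min I$.

{\rm(c)} In all other cases it is zero.
\end{prop}

\begin{proof}
Part (a) is clear, and (c) follows from Lemma \ref{l:cyc}(a). In case (b),
$\ph_a$ is not a zero divisor, so $K_\alpha$ has the homology of the Koszul
complex over $\Lambda/(\ph_a)$ on the remaining $\ph_n$. Each of these is a
unit times $p$, by Lemma \ref{l:cyc}(b). A change of basis therefore gives the
Koszul complex on $(p,0,\dots,0)$, with $|I|-2$ zeros. Since $p$ is not a zero
divisor in $\Lambda/(\ph_a)$, the result follows.
\end{proof}

Now fix a prime $p$ and let $A=\Z_p[q^{\pm1}]$. Call a monomial $w$
\emph{admissible} if its support is a nonempty subset of a $p$--tower, with
least element $a=a(w)$, and $x_a$ is not a factor of $w$. Then
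$w=x_1^\epsilon y_aw'$, where $w'$ involves neither $x_1$ nor $x_a$. By Lemma
\ref{l:cyc}(c), $\ph_a$ divides $\de w'$ in $D\otimes A$. So we have a cycle
\begin{equation}\label{e:z}
z(w)=x_1^\epsilon\,\frac{\de(x_aw')}{\ph_a}
=w-x_1^\epsilon x_a\,\frac{\de w'}{\ph_a}.
\end{equation}

\begin{prop}\label{p:modp}
We have $H(D\otimes A)=A\oplus Ax_1\oplus\bigoplus_w A/(\ph_{a(w)})\cdot z(w)$,
where $w$ runs over the admissible monomials.
\end{prop}

\begin{proof}
If $I$ lies in no $p$--tower, then $K_\alpha\otimes A$ is acyclic by Lemma
\ref{l:cyc}(a). If $I\neq\emptyset$ lies in a $p$--tower and $a=\min I$, then
the elements $x_aw'$ and $z(y_aw')$ of type $\alpha$ form a basis of
$K_\alpha\otimes A$. In this basis the boundary is
$\de(x_aw')=\ph_a\,z(y_aw')$.
\end{proof}

This completes the computation of the homology modules. It remains to express
the products modulo $p$ in the form used in \cite{cal}. Let $E_p$ be the
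$A$--algebra with generators $x_n$ $(n\geq1)$, central generators $y_n$
$(n\geq2)$, and relations
\[
\ph_ny_n=0,\qquad x_ix_j=-x_jx_i\quad(i\neq j),\qquad
x_n^2=\begin{cases}y_{2n}&\text{if $n=1$ or $p=2$,}\\
0&\text{otherwise.}\end{cases}
\]
It is the direct sum, over all monomials $u$, of the cyclic modules
$A/(\ph_n: y_n\text{ is a factor of }u)\cdot u$.

For admissible $w$ put $\widehat w=w$, with one exception. If $p=2$, $a=a(w)$
is odd and $x_{2a}$ is a factor of $w$, then $\widehat w$ is obtained from $w$
by replacing $y_ax_{2a}$ with $y_ax_{2a}+x_ay_{2a}$. By \eqref{e:z} and Lemma
\ref{l:cyc}(c), in all cases
\begin{equation}\label{e:hat}
z(w)=\widehat w+\ph_{a(w)}\,r(w),
\end{equation}
where $r(w)$ is a combination of monomials with the same support as $w$.

\begin{prop}\label{p:ring}
The elements $1$, $x_1$ and $\widehat w$, for $w$ admissible, span a subalgebra
of $E_p$ which is isomorphic to $H(D\otimes A)$ as a bigraded $A$--algebra.
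\end{prop}

\begin{proof}
(i) \emph{We may simplify the relations of $D$.} Define $D'$ like $D\otimes A$,
but with $c_{ij}$ replaced by $0$ when $i<j$, and also when $i=j\geq2$ if $p$
is odd. The monomials identify $D'$ with $D\otimes A$ as a complex. We claim
that the two products agree in homology.

In both, $x_1^2=y_2$. In both, classes $z(v)$ and $z(w)$ from different towers
have product zero, since their annihilators are coprime. Now let $w$ be
supported in a tower $B$, and multiply $z(w)$, on either side, by $x_1$ or by a
cycle $z(v)$ supported in $B$. Every monomial of $z(w)$ has a factor $y_b$ with
$b\in B$. When we expand using \eqref{e:cliff}, a discarded $c_{ij}$ comes with
a factor $y_{i+j}$, where $j\in B$ and $j<i+j<pj$; thus $i+j\notin B$. So the
two products differ by a cycle in the acyclic summands, and the claim follows.

Let $E'=D'/(\ph_ny_n:n\geq2)$. For odd $p$ this is $E_p$. Let $p=2$ and
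$n\geq2$. By \eqref{e:carry}, $\ph_n$ divides $\qb{2n}{i}/\ph_{2n}$ for
$0<i<n$. By \eqref{e:bezout}, $c_{nn}$ is then prime to $\ph_n$ in $A$, and
hence to $\ph_{2n}$. Therefore $x_n\mapsto x_n$, $y_{2n}\mapsto c_{nn}y_{2n}$
$(n\geq1)$ and $y_m\mapsto c_{mm}y_m$ ($m$ odd) define an isomorphism
$E_2\to E'$, which maps each $A\widehat w$ onto $A\widehat w$. So we may work
with $D'$ and $E'$.

(ii) \emph{The map.} By Proposition \ref{p:modp}, the rules $1\mapsto1$,
$x_1\mapsto x_1$ and $z(w)\mapsto\widehat w$ define a linear map
$\theta\colon H(D')\to E'$. It is injective, because $w$ is the only admissible
monomial of $\widehat w$ and has annihilator $(\ph_{a(w)})$ in $E'$. We show
that it is multiplicative. Products from different towers vanish on both sides,
so we consider a single tower.

For a monomial $u$, let $g(u)\subset A$ be the ideal generated by the $\ph_n$
with $n$ in the support of $u$. Let $J=\bigoplus_u g(u)u\subset D'$. It
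contains the boundaries and the differences $z(w)-\widehat w$, and it is stable
under multiplication by $x_1$ on either side. We claim that it also contains
\[
z(v)z(w)-\widehat v\,\widehat w
=\ph_a\,r(v)\,\widehat w+\ph_b\,\widehat v\,r(w)+\ph_a\ph_b\,r(v)r(w),
\qquad a=a(v),\quad b=a(w).
\]
All coefficients on the right are divisible by $\ph_{\min(a,b)}$. So a term
lies in $J$ if $\min(a,b)$ is in its support. For a nonzero term this fails
only when $p=2$, $a=b$ and both factors contain $x_a$, and then $2a$ is in the
support. If $a$ is odd, then $\ph_{2a}=\ph_a$. If $a$ is even, then
$\widehat v$ and $\widehat w$ do not contain $x_a$, so the term has a
coefficient divisible by $\ph_a^2=\ph_{2a}$. This proves the claim.

Call a monomial $u$ \emph{tight} if $g(u)$ is generated by the $\ph_n$ such
that $y_n$ is a factor of $u$. An element of $J$ which is a combination of
tight monomials vanishes in $E'$. The tight monomials span a subalgebra of $D'$
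that contains $x_1$ and every $\widehat w$. Now suppose that
$z(v)z(w)=\sum\lambda_uz(u)$ in homology. Then
$\widehat v\,\widehat w-\sum\lambda_u\widehat u$ lies both in $J$ and in this
subalgebra, so it vanishes in $E'$. The same argument applies to products with
$x_1$.
\end{proof}

\section{Main result}

Let
\[
S=\Lambda[x_1,\ y_m\ (m>2)]/(\ph_2x_1^2,\ \ph_my_m),
\]
and write $y_2=x_1^2$. Call the monomials $x_1^\epsilon y_n^k$, with
$\epsilon\in\{0,1\}$, $n\geq2$ and $k\geq0$, \emph{pure}. Let $S_0\subset S$ be
their $\Lambda$--span. Let $\beta_p$ be the Bockstein of
$0\to\Z_p\to\Z_{p^2}\to\Z_p\to0$. As in \cite{cal}, let
$M_p\subset H_*(\Br(*);\Z_p[q^{\pm1}])$ be spanned by the generators $z(w)$
whose monomial $w$ is not pure.

\begin{teo}[Callegaro]\label{t:main}
Give $x_n$ degree $n$ and dimension $n-1$, and give $y_n$ degree $n$ and
dimension $n-2$.

{\rm(a)} As bigraded algebras,
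\[
H_*(\Br(*);\Q[q^{\pm1}])\simeq
\Q[q^{\pm1}][x_1,\ y_m\ (m>2)]/(\ph_2x_1^2,\ \ph_my_m).
\]

{\rm(b)} For every prime $p$, the bigraded module $H_*(\Br(*);\Z_p[q^{\pm1}])$
is isomorphic to the subalgebra of $E_p$ generated by
\begin{equation}\label{e:gens}
x_1,\qquad y_n\,x_{np^{i_1}}\cdots x_{np^{i_h}}
\qquad(n\geq2,\quad h\geq0,\quad 0<i_1<\dots<i_h).
\end{equation}
For odd $p$ they are isomorphic as algebras. For $p=2$ they are isomorphic as
algebras once each factor $y_mx_{2m}$ in \eqref{e:gens} with $m$ odd is
replaced by $y_mx_{2m}+x_m^3$.

{\rm(c)} The ring $S$ is a subring of $H_*(\Br(*);\Lambda)$, and $S_0$ is a
complement in $S$ to the $\Z$--torsion. As bigraded $\Lambda$--modules,
\[
H_*(\Br(*);\Z[q^{\pm1}])\simeq S_0\oplus\bigoplus_p\beta_pM_p .
\]
In particular there is no $p^2$--torsion. Explicitly, $\beta_pM_p$ is
isomorphic to the direct sum $T_p$ of the modules
$H(K_\alpha)\oplus x_1H(K_\alpha)$ over the types in Proposition
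{\rm\ref{p:int}(b)}.
\end{teo}

\begin{proof}
We compute with $D$, by Theorem \ref{t:model}.

(c) The terms $j=0$ of \eqref{e:split} form the polynomial ring
$\Lambda[x_1,y_3,y_4,\dots]$. It consists of cycles, and the boundaries in it
form the ideal $(\ph_ny_n:n\geq2)$. So $S$ is a subring of $H=H(D)$.
Proposition \ref{p:int} gives $H=S_0\oplus\bigoplus_pT_p$, where $S_0$ is free
over $\Z$ and $pT_p=0$.

The Bockstein factors as $\beta_p=\rho\delta$, where $\rho$ is reduction modulo
$p$ and $\delta$ is the connecting map of
$0\to\Lambda\xrightarrow{p}\Lambda\to A\to0$. By exactness, the image of
$\delta$ is $T_p$ and the kernel of $\rho$ is $pH$, which meets $T_p$
trivially. So $\rho$ maps $T_p$ isomorphically onto the image of $\beta_p$.
This image is $\beta_pM_p$, since the pure monomials are integral cycles.

(a) By (c) we have $H\otimes\Q=S\otimes\Q$.

(b) The subalgebra generated by \eqref{e:gens} is spanned by $1$, $x_1$ and the
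admissible monomials $w$, and $Aw\simeq A/(\ph_{a(w)})$. So the first assertion
is Proposition \ref{p:modp}. The others follow from Proposition \ref{p:ring},
because every $\widehat w$ is a product of factors $x_1$ and $y_n$ and of one
$\widehat v$ with $v$ in \eqref{e:gens}.
\end{proof}

In \cite{cal} the generators \eqref{e:gens} and the relations $\ph_ny_n$ are
listed separately according to the form of $n$. The translation, which is just
\eqref{e:frob}, is given in Table \ref{ta:dict}.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
&\multicolumn{3}{c|}{$p=2$}&\multicolumn{4}{c|}{$p>2$}\\ \hline
$n$&$2^{i+1}$&$m$&$m2^{i+1}$&$2$&$p^i$&$2p^i$&$mp^j$\\ \hline
$y_n$&$x_{2^i}^2$&$y_m$&$x_{m2^i}^2$&$x_1^2$&$y_{p^i}$&$y_{2p^i}$&$y_{mp^j}$\\
\hline
$\ph_n$&$\ph_2^{2^i}$&$\ph_m$&$\ph_m^{2^i}$&$\ph_2$&$\ph_p^{p^{i-1}}$&
$\ph_2^{\phi(p^i)}$&$\ph_m^{\phi(p^j)}$\\ \hline
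\end{tabular}
\medskip
\caption{Callegaro's notation; here $m>2$ and $p\nmid m$.}\label{ta:dict}
\end{table}

\begin{rem}\label{r:adjust}
Theorem \ref{t:main} differs from the statement printed in \cite{cal} at two
points.

(i) The first integral summand is printed there as $S$. The accompanying proof
and tables show that $S_0$ is meant. With $S$ some torsion would be counted
twice: the class $x_1^2y_4\in S$ generates the only copy of $\Z_2$ in
$H_2(\Br(6);\Lambda)$, and that copy belongs to $T_2$.

(ii) The term $x_m^3$ does not appear there. It does not change the modules,
but it is needed for the products. Indeed, let $p=2$ and consider the algebra
generated by the unmodified list \eqref{e:gens}. Its elements of degree $9$
killed by $\ph_3$ are the combinations of $y_3^3$, $y_3y_6$ and $y_3x_6$. Their
squares are all multiples of $y_3$, which spans the part of degree $3$ and
dimension $1$. In the homology ring, however, the element
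$(y_3x_6+x_3^3)^2=y_3^2y_{12}+y_6^3$ is not a multiple of $y_3$.
\end{rem}

As an illustration, Table \ref{ta:tors} lists the types of degree at most $10$
that contribute torsion. Together with their multiples by $x_1$, they give
exactly the torsion recorded in \cite[Table 4]{cal}.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
generator&$y_2^ky_4$&$y_2^ky_6$&$y_2y_4^2$&$y_3y_6$&$y_2y_8$\\ \hline
degree&$6,8,10$&$8,10$&$10$&$9$&$10$\\ \hline
dimension&$2$&$4$&$4$&$5$&$6$\\ \hline
group&$\Z_2$&$\Z_3$&$\Z_2$&$\Z_2^2$&$\Z_2$\\ \hline
\end{tabular}
\medskip
\caption{Torsion in the homology of the Milnor fiber.}\label{ta:tors}
\end{table}

The stable homology groups of \cite{cp,cal} follow in the same way.

\begin{cor}
As a $\Lambda$--module, with $q$ acting as $-1$,
\[
H_*(\Br(\infty);\Lambda)\simeq
\Z\oplus\bigoplus_{p,\,\alpha,\,j}\Z_p^{\binom{|I|-1}{j}} .
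\]
Here $\alpha$ runs over the types with nonempty support
$I\subset\{2p,2p^2,\dots\}$. The summand $\Z$ lies in dimension $0$, and the
summand indexed by $p,\alpha,j$ lies in dimension $j+\sum(n-2)\alpha_n$.
\end{cor}

\begin{proof}
Take the limit over even degrees. Adding two strands is multiplication by
$y_2=x_1^2$. It raises $\alpha_2$ by one, and it is an isomorphism between the
corresponding summands of \eqref{e:split} once $\alpha_2>0$. Now apply
Proposition \ref{p:int} to the supports that contain $2$.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:cyc}]
(a) The field $\Lambda/\m$ is finitely generated as a ring, hence finite. Let
$p$ be its characteristic and $m$ the multiplicative order of $q$ in it. If
$p\nmid d$, the polynomial $q^d-1$ is separable modulo $p$, so the roots of
$\ph_d$ are the elements of order $d$. By \eqref{e:frob}, $\ph_n\in\m$ if and
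only if $n=mp^i$ for some $i\geq0$.

(b) Since $a$ divides $b/p$, we have
\[
\ph_b\,\psi=\frac{q^b-1}{q^{b/p}-1}=1+q^{b/p}+\dots+q^{(p-1)b/p}
\equiv p\pmod{\ph_a},
\]
where $\psi$ is the product of the $\ph_d$ with $d\mid b$, $d<b$ and
$p\nmid b/d$. A maximal ideal containing $\ph_a$ and one of these $\ph_d$ would
contain $p$. By (a), $d$ would then lie in the $p$--tower of $a$ and $b$, which
it does not. So $\psi$ is a unit modulo $\ph_a$.

(c) This follows from \eqref{e:frob}. Indeed $\phi(p^j)\geq2\phi(p^i)$ whenever
$j>i$, except that $\phi(2)=\phi(1)$.
\end{proof}

\end{document}
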